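\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm, right=2cm, top=2cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title[Frobenius-periodic vector bundles]{A Lefschetz formula for Frobenius-periodic vector bundles over the generic curve}
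\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the generic curve of genus $g\geq 2$ in odd characteristic $p$. We determine, for every $m\geq 1$, the number of homomorphisms from $\pi_1(X)$ to $SL_2(\F_{p^m})$, and the number of stable bundles of rank two and fixed determinant which are invariant under the $m$th power of Frobenius. Both are computed by the trace of the $m$th power of one explicit operator on the cohomology of a moduli space of parabolic bundles. This is an analog, for coefficients of characteristic $p$, of Drinfeld's count of $l$-adic local systems of rank two. In genus two and for trivial determinant, the number of invariant stable bundles is $\big((p^6+2p^4)/3\big)^m-5p^{2m}$.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\textbf{1.1.}} Drinfeld \cite{Dr} counted the irreducible $l$-adic local systems of rank two on a curve over $\overline{\F}_p$ which are fixed by the $m$th power of Frobenius. As a function of $m$, the answer has the form $\sum_i n_i\alpha_i^m$ of a Lefschetz trace formula, and Deligne \cite{De} asked how general this phenomenon is. Schiffmann \cite{S} computed the number of indecomposable bundles and of stable Higgs bundles by counting bundles with an endomorphism. Building on this work and on Mellit's \cite{Me}, Yu \cite{Yu} extended Drinfeld's theorem to all ranks. See \cite{AY} for the case of isocrystals.

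In these results the coefficients have characteristic zero. Here we count local systems with coefficients in $\F_{p^m}$, where $p$ is the characteristic of the curve. They correspond to vector bundles fixed by the $m$th power of the absolute Frobenius \cite{LS}, so that $m$ is again a period.

This count is part of the problem of describing the fundamental group of a curve of genus $g\ge 2$ in characteristic $p$. That group is unknown, even for the generic curve. It is determined by the numbers $|\Hom(\pi_1,\mathsf{G})|$ for finite groups $\mathsf{G}$. If $p$ does not divide $|\mathsf G|$, this number is the same as for a Riemann surface. If $\mathsf G$ has a normal Sylow $p$-subgroup, one is led to Hasse--Witt invariants \cite{PS}. Neither approach applies to the simple groups of Lie type in characteristic $p$. We treat the first family of such groups.

\vspace{.1in}

\paragraph{\textbf{1.2.}} Fix $g\geq 2$ and an odd prime $p$. Let $K$ be a separable closure of the function field of an irreducible $\F_p$-variety which is \'etale over the stack $\mathcal{M}_{g,1}$. Let $k$ be an algebraic closure of $K$. We denote by $(X_K,x)$ the corresponding pointed curve, and put $X=X_K\otimes k$. Let $F$ be the absolute Frobenius. Throughout, $q=p^m$ and $\delta\in\{0,1\}$.

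If $E$ is a bundle of rank two on $X$ with determinant $\cO(\delta x)$, then so is
$$\Phi E=(F^*E)\big(-\tfrac{1}{2}\delta(p-1)x\big).$$
Let $N_\delta(m)$ be the number of isomorphism classes of stable bundles of this kind with $\Phi^mE\simeq E$. Let $S_\delta(m)$ be the set of continuous homomorphisms $\pi_1(X\setminus x)\to SL_2(\F_q)$ which map the inertia group at $x$ onto the subgroup generated by $(-1)^\delta$. Thus
$$S_0(m)=\Hom\big(\pi_1(X),SL_2(\F_q)\big),\qquad \big|\Hom\big(\pi_1(X),PSL_2(\F_q)\big)\big|=2^{-2g}\big(|S_0(m)|+|S_1(m)|\big).$$

\begin{theo}\label{T:1} There are finitely many algebraic integers $\alpha_i$ and integers $n_i$, depending only on $g$, $p$ and $\delta$, such that
$$N_\delta(m)=\sum_i n_i\alpha_i^m\qquad\text{for all } m\geq 1.$$
In other words, the zeta function $\exp\big(\sum_m N_\delta(m)z^m/m\big)$ is rational.
\end{theo}

\paragraph{\textbf{1.3.}} We deduce Theorem~\ref{T:1} from an exact formula. Its statement requires some linear algebra, which does not depend on $p$.

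\vspace{.05in}
\noindent\textit{The ring.} Let $R=\Q[u,a]\otimes\Lambda(\psi_1,\ldots,\psi_{2g})$, with $u,a$ in degree $2$ and $\psi_i$ in degree $3$. Put $\gamma=\sum_{i\le g}\psi_i\psi_{i+g}$. Let $\int$ be the $Sp_{2g}$-invariant linear form on $R$ given by the generating series
\begin{equation}\label{E:int}
\int u^j e^{-sa+c\gamma}=(-1)^{g+\delta+1}\Res_{u=0}\frac{u^j\,(s+cu^2)^g\,e^{(1-\delta)su/2}}{(2u)^{2g-1}\sinh(su/2)}\,du .
\end{equation}
Let $H_\delta$ be the quotient of $R$ by the kernel of the pairing $(f,f')\mapsto\int ff'$. This is the cohomology ring of a smooth projective moduli space of parabolic bundles (see Section~\textbf{5.1}).

\vspace{.05in}
\noindent\textit{Small elements.} For $d\in\frac{\delta}{2}+\Z$ define a homomorphism
$$ev_d:R\to\Q[u]\otimes\Lambda(\zeta_1,\ldots,\zeta_{2g}),\qquad u\mapsto u,\quad \psi_i\mapsto u\zeta_i,\quad a\mapsto d\cdot u-\theta,$$
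where $\theta=\sum_{i\le g}\zeta_i\zeta_{i+g}$. Put $\lambda(d)=\max(2d+1,-2d)$. We call $f\in R$ \emph{small} if
\begin{equation}\label{E:small}
\deg_u ev_d(f)\leq g-2+\lambda(d)\qquad\text{for all } d .
\end{equation}
Finally, let $w_t$ be the endomorphism of $R$ given by $u\mapsto tu$, $a\mapsto t^2a$, $\psi_i\mapsto t^2\psi_i$.

\begin{theo}\label{T:2} The following hold.
\begin{enumerate}
\item[i)] Every $c\in H_\delta$ has a unique small representative $\sigma(c)\in R$.
\item[ii)] Let $\Theta_\delta(t)$ be the endomorphism of $H_\delta$ sending $c$ to the class of $w_t\sigma(c)$, and let $\Str$ denote the supertrace. For all $m\geq1$,
\begin{align*}
|S_\delta(m)|&=q(q-1)\Str\big(\Theta_\delta(p)^m\big)+(1-\delta)\,q^g(q-1)^{2g},\\
N_\delta(m)&=\frac{|S_\delta(m)|}{q^3-q}-(1-\delta)\Big((q-1)^{2g-1}\big(q^{g-1}-\tfrac12\big)+\tfrac12(q+1)^{2g-1}\Big).
\end{align*}
\end{enumerate}
\end{theo}

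The matrix $\Theta_\delta(t)$ has entries in $\Q[t]$ and depends only on $g$ and $\delta$. A closed formula for $\sigma$ is given in Proposition~\ref{P:closed}.

\begin{cor}\label{C:g2} Let $g=2$ and put $\nu=(p^6+2p^4)/3$. Then
$$N_0(m)=\nu^m-5q^2,\qquad N_1(m)=\Big(\frac{p^6+5p^4}{6}\Big)^m+\Big(\frac{p^4+p^2}{2}\Big)^m-3q^2+1,$$
$$\big|\Hom\big(\pi_1(X),SL_2(\F_q)\big)\big|=(q^3-q)\big(\nu^m+q^4-3q^3+q^2-q+1\big).$$
\end{cor}

\noindent\textit{Example.} For $q=3$ the last number is $7296$. This can be checked directly, since $SL_2(\F_3)=Q_8\rtimes\Z/3$ and $|Q_8|$ is prime to $3$. The trivial homomorphism $\pi_1(X)\to\Z/3$ has $2176$ lifts and each of the eight others has $640$, as for a Riemann surface.

\vspace{.1in}

\paragraph{\textbf{1.4.}} Pull-back by Frobenius induces only a rational map on the moduli space of stable bundles, the Verschiebung. Its periodic points are dense \cite{DM}. In rank two with trivial determinant its degree is $(p^3+2p)/3$ for a general curve of genus two \cite{Os,LP}. Note that $\nu$ is $p^3$ times this number. The degree in higher genus was found recently \cite{KW,SZ}. Periodic bundles on elliptic curves are counted in \cite{LT}, and the reduction of certain covers of $\mathbb{P}^1$ with four branch points is studied in \cite{BW}. To our knowledge, no formula valid for all periods was known for any $g\ge2$ and any odd $p$. Our results are limited to rank two and odd characteristic; see Section~\textbf{7.2}.

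\vspace{.1in}

\paragraph{\textbf{1.5.}} As in \cite{S}, we count bundles together with morphisms. Consider cycles of stable bundles $(E_i)_{i\in\Z/m}$ with \emph{nonzero} maps $\Phi E_i\to E_{i+1}$, taken up to scalars. These form a proper space of virtual dimension zero. We compute its virtual number of points in Section~5.

The main difficulty is to prove that on the generic curve all the maps in such a cycle are invertible. A map of rank one imposes conditions on the first order deformations of $X$. When a single map degenerates, these conditions suffice to rule it out. For large $m$ this argument fails: many maps may degenerate, and their conditions cannot be independent, since $(X,x)$ has only $3g-2$ moduli. Instead, we attach to each degenerate map an integer which involves the inseparability of a field of definition. We show in Section~4 that this integer strictly decreases around the cycle. The proof rests on a statement about quadratic differentials, established in Section~3 by means of the symplectic form on $T^*\mathcal{M}_{g,1}$.

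Several tools are borrowed. Allowing isomorphisms to degenerate to maps of rank one is Drinfeld's compactification (see \cite{Sc}). Its use to represent the diagonal follows Ellingsrud--Str\o mme and Beauville \cite{Be}, and we reduce the obstruction bundle by a cosection as in \cite{KL}. Lemma~\ref{L:iso} is a version in characteristic $p$ of the isomonodromy argument of \cite{BHH,LL}. The residue calculus of Section~3 is that of the Virasoro uniformization \cite{BS}. Condition \eqref{E:small} is modeled on the degree axiom for stable envelopes \cite{MO}.

\vspace{.15in}

\section{Flagged bundles and local systems}

\paragraph{\textbf{2.1.}} To avoid strictly semistable bundles we add a parabolic structure. A \emph{flagged bundle} is a bundle $E$ of rank two with $\det E\simeq\cO(\delta x)$, together with a line $\ell\subset E_x$. Morphisms are required to send the line into the line. We equip $\Phi E$ with the line $F^*\ell$.

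For a line subbundle $L\subset E$, put $\epsilon(L)=1$ if $L_x=\ell$ and $\epsilon(L)=0$ otherwise. Set
$$\lambda(L)=2\deg L-\delta+\epsilon(L),\qquad \mathcal{N}_L=\mathcal{H}om(L,E/L)(-\epsilon(L)x).$$
Then $\deg\mathcal{N}_L=-\lambda(L)$. We call $L$ \emph{destabilizing} if $\lambda(L)>0$, and we call $E$ \emph{stable} if it has no such subbundle. This is parabolic stability for a small weight. Passing from $L\subset E$ to $\Phi L\subset\Phi E$ multiplies $2\deg L-\delta$ by $p$ and preserves $\epsilon$. Hence $\Phi L$ is destabilizing if and only if $L$ is.

\begin{lem}\label{L:basic} The following hold.
\begin{enumerate}
\item[i)] An unstable flagged bundle has a unique destabilizing subbundle. It is defined over any field between $K$ and $k$ over which the flagged bundle is defined.
\item[ii)] Let $\phi:E'\to E$ be a nonzero, noninvertible morphism, with $E$ stable. Then $L=\ker\phi$ is a destabilizing line subbundle. Let $M$ be the saturation of the image, and write $M=(E'/L)(Z)$. If $\epsilon(L)=\epsilon(M)=0$ then $x\in Z$. Put $Z'=Z-x$ in that case and $Z'=Z$ otherwise. Then
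\begin{equation}\label{E:ineq}
\lambda(L)+\lambda(M)\geq 1+2\deg Z'.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof} i) Two distinct subbundles satisfy $\deg L+\deg L'\leq\delta$, with strict inequality if $L_x=L'_x$. Hence $\lambda(L)+\lambda(L')\leq 1$, which gives uniqueness. The scheme of subbundles with the same degree and the same $\epsilon$ as $L$ has tangent space $H^0(\mathcal{N}_L)=0$. It is therefore a single rational point.

ii) The determinant of $\phi$ is a constant, so $\phi$ has rank one. If $\epsilon(L)=\epsilon(M)=0$, then $\phi_x$ kills both $L_x$ and $\ell$, so $x\in Z$. We have $\lambda(L)+\lambda(M)=\epsilon(L)+\epsilon(M)+2\deg Z$, and \eqref{E:ineq} follows. Since $\lambda(M)\leq0$, we get $\lambda(L)>0$.
\end{proof}

In particular, a nonzero morphism between stable flagged bundles is invertible, and it is unique up to a scalar.

\vspace{.1in}

\paragraph{\textbf{2.2.}} Let $\Lambda_\delta(m)$ be the number of isomorphism classes of stable flagged bundles with $\Phi^mE\simeq E$.

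\begin{prop}\label{P:count} The two formulas of Theorem~\ref{T:2}~ii) hold with $\Lambda_\delta(m)$ in place of the supertrace.
\end{prop}

\begin{proof} Local systems of $\F_q$-vector spaces are equivalent to bundles $E$ with an isomorphism $F^{m*}E\simeq E$ (\cite[Prop.~4.1.1]{Ka}, \cite{LS}). This statement is \'etale local. When $\delta=1$ we apply it to $E(-x/2)$ on the stack of square roots of $x$. Thus pairs $(E,\phi:\Phi^mE\simeq E)$ correspond to $GL_2(\F_q)$-conjugacy classes in $S_\delta(m)$, and $\phi$-invariant lines in $E_x$ correspond to lines in $\F_q^2$. Rescaling $\phi$ does not change the isomorphism class of the pair.

The bundle $E(-\delta x/2)$ becomes trivial on a finite \'etale cover. Hence it is semistable, and its line subbundles of degree zero correspond to invariant lines in $k^2$. For $\delta=1$ there are none. So $E$ is stable exactly when the representation is absolutely irreducible, and $(E,\ell)$ is stable exactly when the line in $\F_q^2$ is not invariant. In both cases all automorphisms are scalars and $\phi$ is unique up to a scalar.

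Let $\mathsf{B}\subset SL_2(\F_q)$ be the stabilizer of a line. We conclude that $S_\delta(m)$ has $(q^3-q)N_\delta(m)$ absolutely irreducible elements, and $q(q-1)\Lambda_\delta(m)$ elements with image not contained in $\mathsf B$. This settles the case $\delta=1$.

Let $\delta=0$. By a theorem of Nakajima and Zhang \cite{BZ}, every connected abelian \'etale cover of the generic curve is ordinary. Hence, for a character $\chi:\pi_1(X)\to\F_q^*$, the space $H^1(\pi_1(X),\chi^2)$ has dimension $g$ if $\chi^2=1$ and $g-1$ otherwise. In both cases there are $q^g$ cocycles. So $|\Hom(\pi_1(X),\mathsf B)|=q^g(q-1)^{2g}$, which gives the first formula.

There are thus $(q+1)q^g(q-1)^{2g}$ pairs consisting of a homomorphism and an invariant line. A nonscalar diagonalizable homomorphism occurs in two pairs, and a scalar one in $q+1$ pairs. Correcting for this, and adding the nonscalar homomorphisms into nonsplit tori, we find
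$$(q+1)q^g(q-1)^{2g}-\tfrac{q(q+1)}2\big((q-1)^{2g}-2^{2g}\big)-2^{2g}q+\tfrac{q(q-1)}2\big((q+1)^{2g}-2^{2g}\big)$$
homomorphisms which are not absolutely irreducible. Dividing by $q^3-q$ gives the second formula.
\end{proof}

\vspace{.1in}

\section{Inseparable extensions and quadratic differentials}

\paragraph{\textbf{3.1.}} Let $\omega$ and $\cT$ be the canonical and tangent sheaves of the curve. Put $n=3g-2$ and $\cQ=H^0(X_K,\omega^2(x))$. By the choice of $K$, the Kodaira--Spencer map identifies $\cQ$ with $\Omega_K=\Omega_{K/\F_p}$.

Let $G\subset k$ be a finite extension of $K$. It is purely inseparable over $K$, and it is separably closed. Since $[G:G^p]=[K:K^p]$, the space $\Omega_G$ and its dual $\Der(G)$ have dimension $n$. Put
$$\Upsilon(G)=\ker\big(\cQ\otimes_KG\to\Omega_G\big),\qquad r(G)=\dim_G\Upsilon(G)=\dim_G\Omega_{G/K}.$$
Under Serre duality, $\Upsilon(G)$ is the annihilator of the image of the Kodaira--Spencer map
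$$\KS:\Der(G)\to H^1(X_G,\cT(-x)).$$
The kernel of $\KS$ consists of the derivations which vanish on $K$. For $G\subset G'$ we have
\begin{equation}\label{E:tower}
\Upsilon(G)\otimes_GG'\subset\Upsilon(G'),\qquad r(G')\leq r(G)+\dim\Omega_{G'/G}.
\end{equation}
If $G'$ is the residue field of a closed point on a smooth $G$-variety of dimension $s$, then $\dim\Omega_{G'/G}\leq s$.

For an effective divisor $D$ on $X$, let $K(D)\subset k$ be the residue field of the corresponding point of the symmetric power of $X_K$.

\begin{prop}\label{P:key} Let $D$ be an effective divisor on $X$ and let $G=K(D)$. Then
$$\Upsilon(G)\cap H^0\big(X_G,\omega^2(x-D)\big)=0.$$
\end{prop}

\paragraph{\textbf{3.2.}} We now prove Proposition~\ref{P:key}. Suppose that $\xi\neq 0$ lies in the intersection. Fix a basis of $\cQ$ and scale $\xi$ so that one of its coordinates is $1$. Let $G_0\subset G$ be the field generated over $K$ by these coordinates.

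Regard $\xi$ as a section of $\omega^2(x)$. Let $y_1,\ldots,y_s\in X(k)$ be those of its zeros which are not rational over $G_0$; possibly $s=0$. They differ from $x$. Their multiplicities $m_i$ are divisible by $p$, because $\xi$ is defined over $G_0$ and $G_0(y_i)$ is a nontrivial purely inseparable extension of $G_0$. Put $G_1=G_0(y_1,\ldots,y_s)$. Every point of $D$ is rational over $G_1$, so $G\subset G_1$. Therefore
$$\xi\in\Upsilon(G_1),\qquad\dim\Omega_{G_1/G_0}\leq s.$$
We work over $G_1$. The contradiction will come from an isotropic subspace which is too large.

\vspace{.05in}
\noindent\textit{Step 1: a symplectic space.} Let $V$ be the first hypercohomology group of the complex
$$\cT(-x)\to\omega^2(x),\qquad v\mapsto\Lie_v\xi .$$
In a local coordinate, $\Lie_v\xi=v\xi'+2v'\xi$. Put $\Sigma=\{x,y_1,\ldots,y_s\}$ and $U=X_{G_1}\setminus\Sigma$. Choose a local parameter $z$ at each point of $\Sigma$, and write $\Res$ for the sum of the residues at these points.

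An element of $V$ is represented by a triple $A=(v,\eta,\hat\eta)$ with $\eta-\hat\eta=\Lie_v\xi$. Here $v$ is a formal Laurent vector field along $\Sigma$, $\eta\in\Gamma(U,\omega^2)$, and $\hat\eta$ is a formal section of $\omega^2(x)$ along $\Sigma$. The coboundaries are spanned by the triples $(w,\Lie_w\xi,0)$ with $w\in\Gamma(U,\cT)$, and the triples $(\hat w,0,-\Lie_{\hat w}\xi)$ with $\hat w$ a formal section of $\cT(-x)$. Put
$$\langle A_1,A_2\rangle=\Res\,(v_1\eta_2-v_2\hat\eta_1).$$
The residue of $(v_1v_2\xi)'dz$ vanishes, so
\begin{equation}\label{E:lie}
\Res\,(v_1\Lie_{v_2}\xi)=\Res\,([v_1,v_2]\,\xi)=-\Res\,(v_2\Lie_{v_1}\xi).
\end{equation}
Hence the pairing is skew-symmetric. It vanishes when $A_1$ is a coboundary of the first kind, by the residue theorem. It vanishes when $A_2$ is a coboundary of the second kind, because $\hat w\hat\eta_1$ is regular. So it is well defined on $V$. There is an exact sequence
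$$0\to H^0(\omega^2(x))\to V\to H^1(\cT(-x))\to0 .$$
The subspace is isotropic, and its pairing with the quotient is Serre duality. Thus $V$ is symplectic of dimension $2n$.

\vspace{.05in}
\noindent\textit{Step 2: an isotropic subspace.} Let $\partial\in\Der(G_1)$. Choose a derivation $\tilde\partial$ of $\cO(U)$ extending $\partial$, and let $\hat\partial$ act on the coefficients of series in $z$. Then $v=\tilde\partial-\hat\partial$ is a Laurent vector field representing $\KS(\partial)$, up to sign. The triple
$$A(\partial)=(v,\tilde\partial\xi,\hat\partial\xi)$$
is a cocycle. Its class does not depend on $\tilde\partial$, and it is linear in $\partial$. Let $I\subset V$ be spanned by these classes and by $A_\xi=(0,\xi,\xi)$.

We claim that $I$ is isotropic. Choose a basis of $\Der(G_1)$ consisting of commuting derivations $\partial_j$, for instance the one dual to a $p$-basis. Since $\xi\in\Upsilon(G_1)$, we have $\Res(v_j\xi)=0$ for all $j$. This says that $\langle A(\partial_j),A_\xi\rangle=0$. Apply $\partial_i$ to the same identity and antisymmetrize in $i,j$:
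$$\Res\big((\hat\partial_iv_j-\hat\partial_jv_i)\xi+v_j\hat\partial_i\xi-v_i\hat\partial_j\xi\big)=0.$$
The commutator $[\tilde\partial_i,\tilde\partial_j]=\hat\partial_iv_j-\hat\partial_jv_i+[v_i,v_j]$ is a regular vector field on $U$. By the residue theorem and \eqref{E:lie}, we may thus replace the first term above by $-v_i\Lie_{v_j}\xi$. We obtain
$$0=\Res\big(v_j\hat\partial_i\xi-v_i\tilde\partial_j\xi\big)=-\langle A(\partial_i),A(\partial_j)\rangle,$$
as claimed.

\vspace{.05in}
\noindent\textit{Step 3: $\dim I\geq n-s+1$.} Suppose that $A(\partial)$ is a multiple of $A_\xi$ in $V$. Then $\KS(\partial)=0$, so $\partial$ vanishes on $K$. We may take $\tilde\partial=1\otimes\partial$ on $X_K\otimes_KG_1$. Then $v$ is a formal section of $\cT(-x)$, and $A(\partial)$ is the class of $(0,\partial\xi,\partial\xi)$, where $\partial$ acts on the coordinates of $\xi$. One coordinate is $1$, so $\partial\xi$ can be proportional to $\xi$ only if it is zero. Hence $\partial$ vanishes on $G_0$. Such derivations form a space of dimension at most $s$. Since $A_\xi\ne0$, the bound follows.

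\vspace{.05in}
\noindent\textit{Step 4: $\dim I\leq n-s$.} At $y_i$ we have $\xi=(c_iz^{m_i}+\cdots)dz^2$ with $c_i\neq0$. Consider the vector fields
$$b_i=z^{-1}\tfrac{d}{dz},\qquad b_i^*=z^{1-m_i}\tfrac{d}{dz}$$
at $y_i$, extended by zero to the other points of $\Sigma$. For each such field $b$, the series $\Lie_b\xi$ is regular. So $B(b)=(b,0,-\Lie_b\xi)$ is a cocycle. Classes attached to different points are orthogonal, and
$$\langle B(b_i),B(b_i^*)\rangle=\Res\,(b_i^*\Lie_{b_i}\xi)=(m_i-2)c_i=-2c_i\neq0.$$
These classes therefore span a symplectic subspace of dimension $2s$. It is orthogonal to $I$, because $\xi$ and $\hat\partial\xi$ vanish to order at least $m_i$ at $y_i$. So $I$ is isotropic in a symplectic space of dimension $2n-2s$.

Steps 3 and 4 contradict each other, and Proposition~\ref{P:key} follows. \qed

\vspace{.15in}

\section{Cycles of Frobenius maps}

\paragraph{\textbf{4.1.}} This section is devoted to the following result.

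\begin{theo}\label{T:cycle} Let $(E_i)_{i\in\Z/m}$ be stable flagged bundles on $X$, and let $\phi_i:\Phi E_i\to E_{i+1}$ be nonzero morphisms. Then every $\phi_i$ is an isomorphism.
\end{theo}

Let $E$ be a stable flagged bundle such that $\Phi E$ has a destabilizing subbundle $L$. Put $Q=\Phi E/L$. Up to a twist, $L$ is a subbundle of $F^*E$. The canonical connection of $F^*E$ gives a second fundamental form
$$\beta:\cT\to\mathcal{H}om(L,Q).$$
It is nonzero: otherwise $L$ would descend to a destabilizing subbundle of $E$, by Cartier's theorem. Let $D$ be the divisor of zeros of $\beta$. It depends only on the isomorphism class of $E$. We have
$$L^2\simeq\omega(\delta x-D),\qquad\mathcal{N}_L\simeq\cT(D-\epsilon(L)x).$$
The dual of $H^1(\mathcal{N}_L)$ is the space
\begin{equation}\label{E:W}
W=H^0\big(\omega^2(\epsilon(L)x-D)\big)\subset H^0\big(\omega^2(x-D)\big),\qquad\dim W=g-1+\lambda(L).
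\end{equation}

\begin{lem}\label{L:iso} If $E$ is defined over a finite extension $G'$ of $K$, then
$$r(G')\geq r(K(D))+g-1+\lambda(L).$$
\end{lem}

\begin{proof} The absolute Frobenius commutes with the projection $X\to X_{G'}$, so $\Phi E$ is defined over $G'$. By Lemma~\ref{L:basic}~i), so are $L$ and $D$. Hence $K(D)\subset G'$.

Let $\partial\in\Der(G')$. On an affine open cover of $X_{G'}$, choose extensions $\partial_\alpha$ of $\partial$ which preserve the ideal of $x$. The cocycle $\partial_\alpha-\partial_{\alpha'}$ represents $\KS(\partial)$. Any derivation of $\cO$ acts on $F^*E=\cO\otimes_{F,\cO}E$ through the first factor, whether or not it is $G'$-linear. In this way $\partial_\alpha$ induces an $\cO$-linear map $\beta_\alpha:L\to Q$.

If $\epsilon(L)=1$, then $\beta_\alpha$ vanishes at $x$, because $\partial_\alpha$ preserves the sheaf of sections whose value at $x$ lies in $F^*\ell$. So $\beta_\alpha$ is a section of $\mathcal{N}_L$ in all cases. As $\beta_\alpha-\beta_{\alpha'}=\beta(\partial_\alpha-\partial_{\alpha'})$, the image of $\KS(\partial)$ in $H^1(\mathcal{N}_L)$ is zero. By duality, $W\subset\Upsilon(G')$.

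The space $\Upsilon(G')$ also contains $\Upsilon(K(D))\otimes G'$. Both subspaces are defined over $K(D)$, and they meet trivially by Proposition~\ref{P:key}. We conclude by \eqref{E:W}.
\end{proof}

\begin{lem}\label{L:param} Let $\phi:\Phi E\to E_+$ be a morphism with kernel $L$ to a stable flagged bundle. Then $E_+$ can be defined over a finite extension $G'$ of $K$ with
$$r(G')\leq r(K(D))+g-2+\lambda(L).$$
\end{lem}

\begin{proof} Multiplication by $2$ on the Picard scheme is \'etale, the field $K(D)$ is separably closed, and $X_K$ has a rational point. Hence $L$, as an abstract line bundle, is defined over $K(D)$. Let $M$ and $Z'$ be as in Lemma~\ref{L:basic}~ii). The line bundle $M$ is defined over the field obtained by adjoining $Z'$, which is a point of a smooth variety of dimension $\deg Z'$.

The flagged bundle $E_+$ is an extension of $M^{-1}(\delta x)$ by $M$, equipped with a splitting at $x$ if $\epsilon(M)=0$. Such extensions are classified by
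$$H^1\big(M^2(-\delta x-(1-\epsilon(M))x)\big).$$
This line bundle has degree $\lambda(M)-1<0$, so the space has dimension $g-\lambda(M)$. The class of $E_+$ is nonzero, since otherwise $M$ would have a complement $M'$ with $\lambda(M')=1-\lambda(M)>0$. Up to isomorphism, $E_+$ depends only on the corresponding point of a projective space of dimension $g-1-\lambda(M)$. Adjoining this point, we obtain a field $G'$ with
$$\dim\Omega_{G'/K(D)}\leq\deg Z'+g-1-\lambda(M)\leq g-2+\lambda(L),$$
by \eqref{E:ineq}. Now apply \eqref{E:tower}.
\end{proof}

\paragraph{\textbf{4.2.}} \textit{Proof of Theorem~\ref{T:cycle}.} Suppose that some $\phi_i$ is not invertible. For each such index, $L_i=\ker\phi_i$ is destabilizing by Lemma~\ref{L:basic}~ii). Let $D_i$ be the associated divisor, and put
$$\mu_i=r(K(D_i))+\lambda(L_i).$$
Let $j$ be the next index after $i$, in the cyclic order, for which $\phi_j$ is not invertible; possibly $j=i$. By Lemma~\ref{L:param}, $E_{i+1}$ is defined over a field $G'$ with $r(G')\leq\mu_i+g-2$. The flagged bundle $E_j$ is isomorphic to the image of $E_{i+1}$ under a power of $\Phi$, so it is also defined over $G'$. Lemma~\ref{L:iso} gives $r(G')\geq\mu_j+g-1$. Hence $\mu_j<\mu_i$. Going once around the cycle, we reach a contradiction. \qed

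\vspace{.15in}

\section{The Lefschetz formula}

\paragraph{\textbf{5.1.}} We use cohomology with coefficients in $\Q_l$, $l\neq p$, and omit Tate twists. Let $\cB$ be the smooth stack of flagged bundles equipped with an isomorphism $\det E\simeq\cO(\delta x)$. Let $\cP\subset\cB$ be the stable locus. It is a $\mu_2$-gerbe over a smooth projective variety $P_\delta$ of dimension $3g-2$. We identify the cohomology rings of $\cP$ and $P_\delta$, and we take degrees of zero-cycles on the variety.

Let $\E$ be the universal bundle, and let $(e_i)$ be a symplectic basis of $H^1(X)$. Define classes on $\cB$ by
$$u=c_1(\ell),\qquad-\tfrac14c_2(\End\E)=u^2+2\sum_i\psi_ie_i+2a\,[x].$$
By the theorem of Atiyah and Bott (\cite{AB}; see \cite{HS} in positive characteristic), these classes identify $H^*(\cB)$ with $R\otimes\Q_l$.

The variety $P_1$ is the $\mathbb{P}^1$-bundle $\mathbb{P}(\E_x)$ over the moduli space of stable bundles with determinant $\cO(x)$, and $u$ has degree $-1$ on its fibers. For $\delta=1$, formula \eqref{E:int} restates Thaddeus's formula for the intersection numbers of that moduli space \cite{Th}, whose classes $\alpha,\beta,\gamma$ are our $-4a$, $4u^2$, $-8\gamma$. These numbers are the same in characteristic $p$, as one sees by lifting $X$.

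The elementary modification at $\ell$ identifies the stacks $\cB$ for $\delta=0$ and $\delta=1$. It preserves stability and the $\psi_i$, and it gives $u_0=-u_1$ and $a_0=a_1+u_1/2$. This yields \eqref{E:int} for $\delta=0$. So in both cases $\int$ is integration over $P_\delta$.

For $d\in\frac\delta2+\Z$, consider the split flagged bundles whose flagged summand has degree $d+\frac\delta2$. They form a family over $\Pic^{d+\delta/2}\times B\mathbb{G}_m$. The Chern roots of $\E(-\delta x/2)$ in this family are $\pm(u+\sum\zeta_ie_i+d[x])$. Hence pull-back to the family is the map $ev_d$. One of the two summands is destabilizing, with $\lambda=\lambda(d)$.

\begin{lem}\label{L:unique} A small class which vanishes on $\cP$ is zero.
\end{lem}

\begin{proof} We use the Harder--Narasimhan stratification. The complement of $\cP$ has one stratum for each $d$, and the strata are ordered by $\lambda(d)=1,2,3,\ldots$. Each stratum is smooth and has the cohomology of the corresponding split family. Its normal bundle has fiber $H^1(\mathcal{N}_L)$, on which $\mathbb{G}_m$ acts with weight $\pm2$. So its Euler class is a polynomial in $u$ of degree $g-1+\lambda(d)$ with invertible leading coefficient.

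Suppose that a small class $f$ vanishes on the union of $\cP$ and the strata preceding $d$. By the Gysin sequence, after adding the stratum $d$ it becomes the direct image of a class $f_d$ on that stratum. Then $ev_d(f)$ is the product of $f_d$ with the Euler class, and \eqref{E:small} forces $f_d=0$. The codimensions of the strata tend to infinity, so $f=0$ by induction.
\end{proof}

\paragraph{\textbf{5.2.}} Let $T$ be a smooth quotient stack of finite type, with two maps to $\cB$ given by families $\E'$ and $\E$. We define a class $\kappa(\E',\E)\in H^{6g-4}(T)$, supported where $\Hom(E',E)\neq0$.

Let $\pi:X\times T\to T$ be the projection. Let $\cH$ be the sheaf of homomorphisms $\E'\to\E$ which respect the lines. It is a bundle of rank $4$, with Euler characteristic $3-4g$ on the fibers of $\pi$. The determinant is a quadratic form $\cH\to\cO$. We write $(\;,\;)$ for the associated bilinear form, so that $(\phi,\phi)=2\det\phi$.

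Choose a reduced divisor $Y\subset X$ of large degree. Then $R\pi_*\cH$ is represented by the complex of bundles
$$A=\pi_*\cH(Y)\longrightarrow B=\pi_*\big(\cH(Y)/\cH\big).$$
On the bundle of lines $\mathbb{P}(A)$, the polar part of the tautological homomorphism $\phi$ is a section $s$ of $B(1)$. Its zero scheme $\Gamma$ parametrizes nonzero morphisms up to scalars. On $\Gamma$ there is a map
$$\tau:B(1)\to H^1(X,\cO)\otimes\cO(2),\qquad b\mapsto\big[(\phi,b)\big].$$
It is surjective, since $(\phi,\cdot):\cH\to\cO$ is nonzero on each fiber of $\pi$ and hence is surjective on $H^1$.

\begin{lem}\label{L:cosection} Locally on $\mathbb{P}(A)$, the map $\tau$ has an extension which satisfies $\tau(s)=0$.
\end{lem}

\begin{proof} Choose locally a linear lift $b\mapsto\tilde b$ from polar parts to formal sections of $\cH(Y)$ along $Y$. Write $\phi=\tilde s+\phi_0$, with $\phi_0$ regular along $Y$. Let $\tau(b)$ be the class of the polar part of $(\phi_0+\frac12\tilde s,\tilde b)$. This agrees with the previous definition where $s=0$. Moreover, $\tau(s)$ is the class of the polar part of the global function $\det\phi$, and so it vanishes.
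\end{proof}

Thus $\Gamma$ is locally the zero scheme of a section of $\ker\tau$. In particular, its normal cone lies in the subbundle $\ker\tau$ of $B(1)|_\Gamma$. Intersecting the cone with the zero section of $\ker\tau$ gives a class $[\Gamma]^{red}$ of dimension $\dim T-(3g-2)$. We let $\kappa(\E',\E)$ be its direct image in the cohomology of $T$. Let $[\Gamma]^{vir}$ be the class obtained by using $B(1)$ instead, and put $h=c_1(\cO(1))$. The excess intersection formula gives
\begin{equation}\label{E:red}
[\Gamma]^{vir}=(2h)^g\cap[\Gamma]^{red}.
\end{equation}

The class $[\Gamma]^{red}$ is the virtual pull-back of $[T]$ for a relative perfect obstruction theory which does not depend on $Y$. Virtual pull-backs commute with flat and Gysin pull-backs \cite{Ma}, so $\kappa$ is compatible with pull-back in $T$. Applying the construction to open substacks of finite type, we obtain a universal class
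$$\kappa\in H^*(\cB)\otimes H^*(\cP).$$

\begin{prop}\label{P:sigma} For $c\in H^*(\cP)$, the class $\sigma(c)=(\mathrm{id}\otimes\int)\big(\kappa\cdot(1\otimes c)\big)$ is small, and its restriction to $\cP$ is $c$.
\end{prop}

\begin{proof} Over $\cP\times\cP$ every nonzero morphism is invertible. So $\Gamma$ is the diagonal of $P_\delta\times P_\delta$, which is smooth of the expected dimension. This proves the second claim.

Now let $\E'=L\oplus Q$ be the split family of type $d$, with $L$ destabilizing. Write $u'$ for the class $u$ of this family. The equivariant weights of $L$ and $Q$ are $v$ and $-v$, where $v=\pm u'$. Accordingly $\cH=\cH_L\oplus\cH_Q$.

Since $\E$ is a family of stable flagged bundles, $\cH_L$ has no sections on the fibers of $\pi$. Hence $B_0=R^1\pi_*\cH_L$ is a bundle, of rank $2g-2+\lambda(d)$. It follows that $\Gamma$ is the space $\Gamma_Q$ of nonzero sections of $\cH_Q$ up to scalars, and that
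$$[\Gamma]^{vir}=c_{top}(B_0(1))\cap[\Gamma_Q]^{vir}.$$

The group $\mathbb{G}_m$ acts on $\cH_Q$ by scalars. So $[\Gamma_Q]^{vir}$ does not involve $u'$, and $h=t-v$, where $t$ is the nonequivariant hyperplane class. As $t$ is nilpotent, $h$ becomes invertible once $u'$ is inverted. By \eqref{E:red}, the class $(ev_d\otimes\mathrm{id})\kappa$ is the direct image of
\begin{equation}\label{E:split}
\frac{c_{top}(B_0(1))}{(2t-2v)^g}\cap[\Gamma_Q]^{vir}.
\end{equation}
Its degree in $u'$ is at most $\rk B_0-g=g-2+\lambda(d)$.
\end{proof}

\paragraph{\textbf{5.3.}} \textit{Proof of Theorem~\ref{T:2}.} By Proposition~\ref{P:sigma}, the map $R\otimes\Q_l\to H^*(\cP)$ is onto. Poincar\'e duality then gives $H^*(\cP)=H_\delta\otimes\Q_l$. Statement i) holds over $\Q_l$ by Lemma~\ref{L:unique} and Proposition~\ref{P:sigma}. It holds over $\Q$ because the conditions \eqref{E:small} are linear with rational coefficients.

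For a family $\E$ over $T$, define $\Phi\E$ by means of the absolute Frobenius of $X\times T$. Its fiber at a $k$-point is obtained by applying $\Phi$ to the fiber of $\E$. Pull-back by Frobenius multiplies the $i$th Chern class by $p^i$. So replacing $\E$ by $\Phi\E$ acts on $u,a,\psi_i$ by $w_p$. Let $\E_i$ denote the universal family on the $i$th factor of a power of $\cP$. We see that the correspondence $\kappa(\Phi\E_1,\E_2)$ induces the operator $\Theta_\delta(p)$. By the K\"unneth formula,
\begin{equation}\label{E:trace}
\Str\big(\Theta_\delta(p)^m\big)=\int_{P_\delta^m}\ \prod_{i\in\Z/m}\kappa(\Phi\E_i,\E_{i+1}).
\end{equation}

Let $\mathcal{Z}$ be the fiber product over $\cP^m$ of the $m$ spaces $\Gamma$. It parametrizes cycles $(E_i,\phi_i)$ as in Theorem~\ref{T:cycle}, with each $\phi_i$ taken up to a scalar. It lies in the fiber product of the $m$ bundles $\mathbb{P}(A)$, which is smooth. By Lemma~\ref{L:cosection}, it is locally cut out by a section of a bundle whose rank is the dimension of that fiber product. The right side of \eqref{E:trace} is the degree of the resulting zero-cycle on $\mathcal Z$.

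By Theorem~\ref{T:cycle}, all the $\phi_i$ are invertible on $\mathcal{Z}$. The points of $\mathcal{Z}$ are therefore the stable flagged bundles $E$ with $\Phi^mE\simeq E$. Here the intermediate bundles $\Phi^iE$ are automatically stable, since $\Phi$ preserves instability.

The Frobenius of $k[\varepsilon]/(\varepsilon^2)$ factors through $k$, so $\Phi$ sends every first order deformation to the trivial one. Hence a tangent vector to $\mathcal{Z}$ deforms none of the $E_{i+1}\simeq\Phi E_i$, and it changes the $\phi_i$ only by scalars. Thus $\mathcal{Z}$ is finite and reduced, and \eqref{E:trace} equals $\Lambda_\delta(m)$. Proposition~\ref{P:count} now gives ii). \qed

\vspace{.1in}

\paragraph{\textbf{5.4.}} \textit{Proof of Theorem~\ref{T:1}.} By Theorem~\ref{T:2}, we have
$$(1+p^m)N_\delta(m)=\sum_\alpha b_\alpha\alpha^m\qquad(m\geq1),$$
where the $\alpha$ are nonzero algebraic numbers and the $b_\alpha$ are integers, almost all zero. The Hadamard quotient theorem \cite{vdP} states that a quotient of two linear recurrence sequences is again one, provided that its terms are integers. So $N_\delta(m)=\sum_\alpha n_\alpha(m)\alpha^m$ for large $m$, where the $n_\alpha$ are polynomials, almost all zero.

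Comparing the two expressions gives $n_\alpha+n_{\alpha/p}=b_\alpha$. By induction along each progression $\alpha p^{\Z}$, every $n_\alpha$ is an integer constant. The same relations show that the formula for $N_\delta(m)$ holds for all $m\ge1$. Since $N_\delta(m)\in\Z$, the $\alpha$ which occur are algebraic integers, by Fatou's lemma on rational series. \qed

\vspace{.15in}

\section{Curves of genus two}

We prove Corollary~\ref{C:g2}. For $g=2$ the Poincar\'e polynomial of $P_\delta$ is $(1+z^2)(1+z^2+4z^3+z^4+z^6)$, so $\dim H_\delta=16$.

\vspace{.1in}

\paragraph{\textbf{6.1.}} Let $\delta=0$. Formula \eqref{E:int} gives
$$\textstyle\int u^4=\int a^4=0,\quad\int u^3a=\int a\gamma=\frac14,\quad\int u^2a^2=-\frac14,\quad\int ua^3=\frac18,\quad\int u\gamma=-\frac12.$$
Put $b=u^2a+\gamma$. Then $ev_d(b)=d\cdot u^3$, and in $H_0$ we have $b=-2a^3$ and $a^4=0$. The bounds \eqref{E:small} are $1,2,3$ for $d=0,-1,1$, and at least $4$ for all other $d$. The sixteen elements in the first row below are small and linearly independent, so they form a basis of $H_0$.
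$$\begin{array}{c|c|c|c|c|c|c|c|c|c}
1&u&a&\psi_i&ua&a^2&a\psi_i&a^3-b&ua^2+b&(u+a)(a^3-b)\\ \hline
1&p&p^2&p^2&p^3&p^4&p^4&\nu&p^5&p\nu
\end{array}$$
In this basis $\Theta_0(p)$ is triangular, with the diagonal entries shown in the second row. For instance, $a^3-b$ has class $3a^3$, while $w_p(a^3-b)=p^6a^3-p^4b$ has class $(p^6+2p^4)a^3$. Hence
$$\Str\big(\Theta_0(p)^m\big)=1+q-3q^2+q^3-3q^4+q^5+(1+q)\nu^m.$$
Substituting in Theorem~\ref{T:2} gives the formulas for $|S_0(m)|$ and $N_0(m)$.

\vspace{.1in}

\paragraph{\textbf{6.2.}} Let $\delta=1$. Then $H_1=H^+\oplus uH^+$, where $H^+$ is generated by $u^2$, $a$ and the $\psi_i$. Write a small element as $f^++uf^-$, with $f^\pm$ even in $u$. The substitution $u\mapsto-u$ exchanges the degrees of $ev_d$ and $ev_{-d}$. It follows that $\deg_uev_d(f^-)\leq g-2+2|d|$, so $f^-$ is small.

By Theorem~\ref{T:2}~i), the small representative of a class in $H^+$ is therefore even. So $\Theta_1(p)$ preserves $H^+$, and its action on the quotient $uH^+$ is $p$ times its action on $H^+$. Hence $N_1(m)$ is the supertrace of $\Theta_1(p)^m$ on $H^+$. This holds in every genus.

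For $g=2$, formula \eqref{E:int} gives $u^2=-4a^2$ and $\gamma=8a^3$ in $H^+$. The small elements
$$1,\qquad a,\qquad\psi_i,\qquad4a^2-u^2,\qquad4a^3-u^2a+2\gamma$$
form a basis of $H^+$. They are eigenvectors, with eigenvalues $1$, $p^2$, $p^2$, $(p^4+p^2)/2$ and $(p^6+5p^4)/6$. This gives the formula for $N_1(m)$. \qed

\vspace{.15in}

\section{Refinements and questions}

\paragraph{\textbf{7.1.}} The class $\kappa$, and hence $\sigma$, has a closed expression in every genus. In $R[u^{-1}]$ put $\zeta_i=\psi_i/u$ and $d=(a+\theta)/u$. Use primes for the first factor of $R\otimes R$, and set
$$u_\pm=u'\pm u,\qquad d_\pm=d'\pm d,\qquad\theta_\pm=\sum_{i\le g}(\zeta'_i\pm\zeta_i)(\zeta'_{i+g}\pm\zeta_{i+g}).$$
Consider the expression
$$e(h)=(h-u_+)\prod_\pm\,(h^2-u_\pm^2)^{g-1}\Big(\frac{h-u_\pm}{h+u_\pm}\Big)^{d_\pm}\exp\Big(\frac{2h\,\theta_\pm}{h^2-u_\pm^2}\Big).$$
Let $e^\infty$ be the series in $h^{-1}$ obtained by reading the fraction raised to the power $d_\pm$ as $\frac{1-u_\pm/h}{1+u_\pm/h}$. Let $e^0$ be the series in $h$ obtained by replacing that fraction with $\frac{1-h/u_\pm}{1+h/u_\pm}$.

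\begin{prop}\label{P:closed} The coefficient of $h^{g-1}$ in $2^{-g}\big(e^\infty-(-1)^\delta e^0\big)$ lies in $R\otimes R$, and it represents $\kappa$.
\end{prop}

\begin{proof} For a perfect complex $C$ put $e_h(C)=\sum_ic_i(C)h^{\rk C-i}$. If a line bundle $\mathcal{L}$ has first Chern class $u+\sum\zeta_ie_i+d[x]$, the Grothendieck--Riemann--Roch theorem gives
$$e_h(-R\pi_*\mathcal{L})=(h+u)^{g-1-d}\exp\big(\theta/(h+u)\big).$$
Multiply these expressions over the four Chern roots of $\mathcal{H}om(\E',\E)$, and include the factor $h-u_+$ coming from the lines. We find that $e^\infty$ is the universal expression for $e_h(-R\pi_*\cH)$. In particular its coefficients lie in $R\otimes R$.

The logarithmic derivatives of $e^0$ and $e^\infty$ are expansions of the same rational function, and $e^0(0)=-u_+(u_+u_-)^{2g-2}$. So the coefficients of $e^0$ have only powers of $u_\pm$ as denominators. On the other hand, the coefficient of $h^j$ in the factor indexed by $\pm$ lies in $u_\pm^{2g-2-2j}\,\Q[u_\pm,d_\pm,\theta_\pm]$. So the coefficient of $h^{g-1}$ in $e^0$ has only powers of $uu'$ as denominators. Since $R\otimes R$ is free over $\Q[u,u']$, the first claim follows.

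Now specialize $d'$ to an element of $\frac\delta2+\Z$, invert $u'$, and expand in the nilpotent classes of $\cP$. Then $e(h)$ becomes a rational function with poles only at $\pm u'$. Its expansion at infinity is $e^\infty$, and its expansion at zero is $(-1)^{2d'}e^0=(-1)^\delta e^0$.

In the notation of the proof of Proposition~\ref{P:sigma}, there is no pole at $h=v$, since $B_0$ is a bundle. By the projective bundle formula, the direct image of \eqref{E:split} is the residue of $e(h)(2h)^{-g}dh$ at $h=-v$. The residue theorem expresses it through the residues at $\infty$ and $0$. This gives the claimed formula after applying $ev_{d'}$. The maps $ev_{d'}$ are jointly injective, so the proof is complete.
\end{proof}

\paragraph{\textbf{7.2.}} The specialization map on fundamental groups is surjective. Hence $|S_0(m)|$ is an upper bound for the number of homomorphisms to $SL_2(\F_q)$, for every smooth projective curve of genus $g$ over an algebraically closed field of characteristic $p$.

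We do not know whether Theorem~\ref{T:1} holds in higher rank. Our proof uses that $H^1(\cT(-x))$ surjects onto the normal space of each Harder--Narasimhan stratum. In large rank this is impossible for reasons of dimension. The case $p=2$ is also left open: the hypothesis that $p$ is odd enters in Step~4 of Section~\textbf{3.2} and in Lemmas~\ref{L:param} and~\ref{L:cosection}.

\end{document}
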